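# Two-Sided Bounds on the MMSE in Gaussian Noise from Pairwise Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether the minimum mean squared error (MMSE) in white Gaussian noise can be read off the distances between pairs of signals, which are the data used by the binary Ziv-Zakai bound (ZZB).

The first part introduces a Bayesian lower bound built from the prior and these distances. It holds for every prior, signal map and estimated function with finite second moments. It tensorizes and is exact in high noise, and its refined form is exact for Gaussian priors observed directly.

The second part shows that the same expression, evaluated at a lower signal-to-noise ratio (SNR), is an *upper* bound. In every shift-invariant model, including periodic time-delay, frequency and phase estimation, the MMSE of every function of the parameter lies between the values of the bound at $\gamma$ and at $\gamma/4$, where $\gamma$ is the SNR. The whole MMSE curve, threshold region included, is thus determined to within 6 dB in any dimension. For estimating the signal itself, the same holds for every prior, up to a universal multiplicative constant, with any SNR factor larger than 4. The constant 4 is optimal, and the upper bound can fail outside these two classes.

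The third part shows that no version of the ZZB has such a guarantee, whatever the number of hypotheses. It also derives a converse to the information-percolation bound on every graph.

## I. Introduction

The MMSE is the benchmark for Bayesian estimators, but it is rarely available in closed form and is usually replaced by a lower bound. One family of bounds rests on covariance inequalities and includes the van Trees and Weiss-Weinstein bounds [2], [3]. A second uses entropy and rate-distortion arguments [4]. A third, the Ziv-Zakai family [5], [6], reduces estimation to hypothesis testing.

Suppose that $X$ is uniform on $[0,1]$ and is observed through a signal $s(X)$ in Gaussian noise at SNR $\gamma$. If $\|s(x+t)-s(x)\|=d(t)$ does not depend on $x$, the binary ZZB reads

$$
\mathrm{mmse}\ \ge\ \int_0^1 t(1-t)\,Q\!\left(\tfrac12\sqrt\gamma\,d(t)\right)\mathrm dt. \tag{1}
$$

Its appeal is that it needs only pairwise distances and still displays a threshold effect.

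Jeong, Dytso and Cardone [1] extended the Ziv-Zakai family to arbitrary priors. They proved that it tensorizes and that the ZZB is tight in low Gaussian noise for mixed priors. They also showed that it can remain loose in high noise, notably for discrete priors. They asked for a high-dimensional analysis, for a family of bounds suited to discrete priors, and for other loss functions. Between the two noise limits lies the threshold region, where the ZZB is most used and where its accuracy is usually judged by simulation or by approximations such as those in [7].

This leaves three questions. First, *is there a bound, built from the same data as (1), that is provably close to the MMSE at every SNR?* Second, *can the guarantee be uniform in the dimension and cover discrete priors?* Third, *does some member of the Ziv-Zakai family already have this property?* We answer the first two affirmatively for two broad classes of models, and the third negatively.

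The closest earlier results concern mutual information. Haussler and Opper [8], and later Kolchinsky and Tracey [9], bounded it from both sides by pairwise expressions whose SNRs differ by a factor of 4 in Gaussian noise. Through the I-MMSE relation [10], such bounds carry information about the MMSE of the *signal*, and our Theorem 3 develops this idea. They do not give the MMSE of a parameter that enters the signal nonlinearly. Zadik [11] related the area under the MMSE curve to a rate-distortion integral. Tsirkas, Wang and Zadik [12] related the annealed overlap of the prior to the low-degree MMSE.

Our main tool is the Schrödinger bridge from the prior to itself. Its existence and Markov property are classical [13]–[15], and a midpoint argument for self-couplings appears in [16] for a different problem. The randomization in Theorem 2 is in the spirit of Nishimori's gauge transformation [17]. To the best of our knowledge, the comparisons between the bridge and the Gaussian channel, and the resulting bounds, are new.

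### A. Contributions and Organization

- Section II formulates the problem and defines the coupling on which the bound rests.
- Section III presents the lower bound. Theorem 1 covers every prior and a general class of losses, Corollary 1 gives a closed form, and Proposition 1 gives basic properties.
- Section IV contains the main results.
  - Theorem 2 determines the MMSE of every function to within a factor of 4 in SNR in shift-invariant models.
  - Theorem 3 treats the MMSE of the signal under an arbitrary prior.
  - Proposition 2 shows that the constant is optimal and that some restriction on the model is needed.
- Section V shows that all ZZBs can misplace the threshold by an unbounded factor (Proposition 3), and treats synchronization on graphs (Corollary 2).
- Section VI concludes the paper. Proofs are in the appendices.

## II. Preliminaries and Problem Formulation

### A. Notation

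Logarithms are natural, $Q$ is the standard Gaussian tail function, and $\mathrm{Id}$ is the identity. For functions of the parameter, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(P_X)$, summed over coordinates.

For two observations $A$ and $B$ of $X$, we write $A\succeq B$ if one can generate, from $A$ and independent randomness, a variable $\tilde B$ such that $(X,\tilde B)$ has the law of $(X,B)$. In that case every Bayes risk based on $A$ is at most the corresponding risk based on $B$.

### B. Problem Formulation

Let $X\sim P_X$ take values in a standard Borel space $\mathcal X$. Let $s:\mathcal X\to\mathbb R^n$ be a measurable signal map, put $S=s(X)$, and assume $\mathbb E\|S\|^2<\infty$. The observation is

$$
Y_\gamma=\sqrt\gamma\,S+N,\qquad N\sim\mathcal N(0,\mathrm{Id})\ \text{independent of }X.
$$

For a *target* $f:\mathcal X\to\mathbb R^m$ with $\mathbb E\|f(X)\|^2<\infty$, let

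$$
\mathrm{mmse}_f(\gamma)=\mathbb E\big\|f(X)-\mathbb E[f(X)\mid Y_\gamma]\big\|^2 .
$$

The target may ignore part of $X$, so nuisance parameters are allowed.

More generally, let $\rho$ be a measurable pseudometric on $\mathcal X$ and let $\ell\ge0$ be nondecreasing. We write $\mathsf R(\gamma)$ for the infimum of $\mathbb E\,\ell(\rho(X,\hat X))$ over estimators $\hat X$ based on $Y_\gamma$. This covers $L_p$ losses and outage probabilities.

**Definition 1.** The *Schrödinger coupling* $\pi_\gamma$ is the law of the pair $(X,X')$ that attains

$$
\Phi(\gamma)=\min\left\{\tfrac\gamma2\,\mathbb E\|S-S'\|^2+I(X;X')\right\}. \tag{2}
$$

Here $S'=s(X')$, and the minimum is over pairs with both marginals equal to $P_X$. $\square$

We use the following standard fact [13], [14, Thm. 4.2]. The minimizer exists and is unique. It is the only coupling whose density with respect to $P_X\otimes P_X$ has the form $a(x)b(x')k_\gamma(x,x')$ with $a,b>0$, where

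$$
k_\gamma(x,x')=e^{-\gamma\|s(x)-s(x')\|^2/2}.
$$

By uniqueness, $\pi_\gamma$ is symmetric. Replacing $a$ and $b$ by $\sqrt{ab}$, we can therefore write

$$
\pi_\gamma(\mathrm dx,\mathrm dx')=a(x)\,a(x')\,k_\gamma(x,x')\,P_X(\mathrm dx)P_X(\mathrm dx'). \tag{3}
$$

For a finite prior, finding $a$ is the usual Sinkhorn matrix scaling.

**Definition 2.** Let $(X,X')\sim\pi_\gamma$, and let $N$ be independent of this pair. Define

$$
K\psi(x)=\mathbb E[\psi(X')\mid X=x],\qquad V_\gamma=\sqrt\gamma\,(S+S')+N .
$$

We call $V_\gamma$ the *midpoint observation*. $\square$

Up to scaling, $V_\gamma$ is the position of the Schrödinger bridge at time $1/2$. The next lemma expresses the Markov property of the bridge.

**Lemma 1.** *Given $V_\gamma$, the variables $X$ and $X'$ are independent and identically distributed. Consequently, $K$ is self-adjoint, $0\le K\le\mathrm{Id}$, and*

$$
\mathbb E\big\|f(X)-\mathbb E[f(X)\mid V_\gamma]\big\|^2=\tfrac12\,\mathbb E\|f(X)-f(X')\|^2 . \tag{4}
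$$

*Proof:* See Appendix A. ∎

The MMSE of the midpoint observation is thus exactly a pairwise quantity. The rest of the paper compares this observation with the true one.

## III. The Schrödinger Bound

### A. General Forms of the Bound

We define two versions of the bound:

$$
\mathsf{SB}_f(\gamma)=\tfrac12\,\mathbb E\|f(X)-f(X')\|^2=\langle f,(\mathrm{Id}-K)f\rangle,
$$

$$
\overline{\mathsf{SB}}_f(\gamma)=\big\langle f,(\mathrm{Id}-K^2)(\mathrm{Id}+K-K^2)^{-1}f\big\rangle .
$$

Since $1\le(1+\kappa)/(1+\kappa-\kappa^2)\le2$ for $\kappa\in[0,1]$, we have $\mathsf{SB}_f\le\overline{\mathsf{SB}}_f\le2\,\mathsf{SB}_f$.

**Theorem 1.** *For every prior, signal map and $\gamma>0$, we have $V_\gamma\succeq Y_\gamma$. Moreover, for every target and every loss as above,*

$$
\mathrm{mmse}_f(\gamma)\ge\overline{\mathsf{SB}}_f(\gamma)\ge\mathsf{SB}_f(\gamma),\qquad
\mathsf R(\gamma)\ge\tfrac12\,\mathbb E\,\ell\big(\tfrac12\rho(X,X')\big). \tag{5}
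$$

*Proof:* See Appendix B. ∎

**Remark 1.** An observer of $V_\gamma$ does not know $X'$. By Lemma 1, however, a sample from its posterior is as good as $X'$ itself, and subtracting the corresponding signal leaves the true channel. $\square$

The scaling problem in (3) can be avoided if only a lower bound is wanted.

**Corollary 1.** *Let $z(x)=\mathbb E\,k_\gamma(x,X)$. Then*

$$
\mathrm{mmse}_f(\gamma)\ge\frac12\iint\frac{\|f(x)-f(x')\|^2\,k_\gamma(x,x')}{\max\{z(x),z(x')\}}\,P_X(\mathrm dx)P_X(\mathrm dx').
$$

*Proof:* See Appendix B. ∎

### B. Tensorization and Exact Cases

**Proposition 1.**

1. *If $X_1,\dots,X_r$ are independent, $s(x)=(s_i(x_i))_i$ and $f(x)=(f_i(x_i))_i$, then $\mathsf{SB}_f$ and $\overline{\mathsf{SB}}_f$ are the sums of the bounds for the $r$ components.*
2. *For every prior, $\mathsf{SB}_f(\gamma)\to\mathbb E\|f(X)-\mathbb Ef(X)\|^2$ as $\gamma\to0$.*
3. *If $X$ is a Gaussian vector and $s(x)=f(x)=x$, then $\overline{\mathsf{SB}}_f(\gamma)=\mathrm{mmse}_f(\gamma)$ for all $\gamma$.*

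*Proof:* See Appendix C. ∎

Part 2 includes discrete priors, for which [1] shows that the ZZB can stay strictly below the variance.

## IV. Tightness

### A. Shift-Invariant Models

**Definition 3.** A model is *shift-invariant* if $\mathcal X$ is a compact metrizable group, $P_X$ is its Haar probability measure, and $\|s(x)-s(x')\|$ is unchanged when $x$ and $x'$ are multiplied by a common element on either side. We write $d(u)=\|s(u)-s(e)\|$, where $e$ is the identity element. $\square$

For an abelian group, this says that the distance between two signals depends only on the difference of their parameters.

**Theorem 2.** *In every shift-invariant model, $V_\gamma\succeq Y_\gamma\succeq V_{\gamma/4}$. Hence, for every target $f$ and every $\gamma>0$,*

$$
\boxed{\ \mathsf{SB}_f(\gamma)\ \le\ \mathrm{mmse}_f(\gamma)\ \le\ \mathsf{SB}_f(\gamma/4)\ } \tag{6}
$$

*where*

$$
\mathsf{SB}_f(\gamma)=\frac{\int\mathbb E\|f(uX)-f(X)\|^2\,e^{-\gamma d(u)^2/2}\,P_X(\mathrm du)}{2\int e^{-\gamma d(u)^2/2}\,P_X(\mathrm du)} . \tag{7}
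$$

*For general losses, $\mathsf R(\gamma)\le\mathbb E\,\ell(\rho(X,X'))$ with $(X,X')\sim\pi_{\gamma/4}$.*

*Proof:* See Appendix D. ∎

**Remark 2.** There is no multiplicative constant in (6), and nothing depends on the dimension. Fix a level $D$ and let $\gamma_D=\inf\{\gamma:\mathsf{SB}_f(\gamma)\le D\}$. Then the SNR needed to reach MMSE $D$ lies in $[\gamma_D,4\gamma_D]$.

If the prior has a density between $c_1$ and $c_2$ with respect to Haar measure, the two sides of (6) are multiplied by $c_1$ and $c_2$. This holds because the risk of any fixed estimator is linear in the prior. $\square$

**Example 1.** Let $X$ be a uniform delay of a band-limited waveform with period 1, unit energy and autocorrelation $r$. Let $f(x)=e^{2\pi\mathrm ix}$. Then $d(u)^2=2-2r(u)$, and

$$
\mathsf{SB}_f(\gamma)=\frac{\int_0^1(1-\cos2\pi u)\,e^{\gamma r(u)}\,\mathrm du}{\int_0^1e^{\gamma r(u)}\,\mathrm du}. \tag{8}
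$$

For a complex waveform with an unknown uniform carrier phase, the group is the two-dimensional torus. The weight $e^{\gamma r(u)}$ then becomes $I_0(\gamma|r(u)|)$, where $I_0$ is the modified Bessel function. Frequency estimation from equally spaced samples has the same form.

Thus one ratio of integrals locates the MMSE curve within 6 dB for every such waveform, whatever its sidelobes. The denominator of (8) has no counterpart in (1). It weighs the main lobe against all competing delays together.

### B. Arbitrary Priors

We now drop all symmetry and estimate the signal itself. With $s(x)=x$, this is the additive Gaussian model of [1].

**Theorem 3.** *For every prior, every signal map, every $\gamma>0$ and every $c>4$,*

$$
\mathsf{SB}_s(\gamma)\ \le\ \mathrm{mmse}_s(\gamma)\ \le\ \frac{2(c-1)}{c-4}\;\mathsf{SB}_s(\gamma/c). \tag{9}
$$

*Proof:* See Appendix E. ∎

For instance, $\mathrm{mmse}_s(\gamma)\le3\,\mathsf{SB}_s(\gamma/10)$. This holds for continuous, discrete, mixed and singular priors in every dimension, including the regime in which the MMSE is exponentially small.

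### C. Limits of the Results

**Proposition 2.**

1. *Let $X$ be uniform on $\{\pm1\}$ and $s(x)=f(x)=x$. If $0<c<4$, then $\mathrm{mmse}_f(\gamma)/\overline{\mathsf{SB}}_f(\gamma/c)\to\infty$ as $\gamma\to\infty$. If $c>1$, then $\mathsf{SB}_f(\gamma)>\mathrm{mmse}_f(c\gamma)$ for all small $\gamma$.*
2. *There is a sequence of models with $\{\pm1\}$-valued targets along which $\overline{\mathsf{SB}}_f(1)\to0$, while $\mathrm{mmse}_f(\gamma)\to1$ for every fixed $\gamma$.*

*Proof:* See Appendix F. ∎

By part 1, neither SNR in (6) can be improved, and (9) cannot hold for any $c<4$ with any constant. By part 2, there is no upper bound of the same form for all models and all targets.

## V. Comparison and an Application

### A. Comparison with the Ziv-Zakai Family

We recall the bounds of [1] for $X\in\mathbb R^n$ with a discrete prior. Fix a coordinate $i$, a number $t>0$, and vectors $u_0,\dots,u_{\mathsf M-1}$ with $(u_k)_i=kt$. For each $x$, test the hypotheses $X=x+u_k$ with priors proportional to $P_X(\{x+u_k\})$. Multiply the minimum error probability by $\sum_kP_X(\{x+u_k\})$ and sum over $x$. Let $\mathsf h_{\mathsf M}(t,i)$ be the supremum of the result over the vectors $u_k$. The bounds are

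$$
\overline{\mathsf{ZZ}}=\sum_{i}\int_0^\infty\frac t2\,\sup_{t'\ge t}\frac{\mathsf h_{\mathsf M}(t',i)}{\mathsf M-1}\,\mathrm dt,\qquad
\mathsf{ZZ}_{\rm sp}=\sum_i\sup_{t>0}\frac{t^2\,\mathsf h_{\mathsf M}(t,i)}{2(\mathsf M-1)} .
$$

The third version omits the supremum over $t'$ and is at most $\overline{\mathsf{ZZ}}$.

**Proposition 3.** *Let $X$ be uniform on the standard basis of $\mathbb R^n$ and $s(x)=f(x)=x$. For every $\mathsf M\ge2$,*

$$
\max\{\overline{\mathsf{ZZ}},\mathsf{ZZ}_{\rm sp}\}\le\tfrac12e^{-\gamma/4},\qquad\text{whereas}\qquad\mathsf{SB}_f(\gamma)=\frac{n-1}{n-1+e^{\gamma}} .
$$

*Proof:* See Appendix G. ∎

At $\gamma=\log(n-1)$ the MMSE is at least $1/2$. At SNR $\gamma/c$, all the ZZBs tend to zero as $n\to\infty$, for every fixed $c$ and every choice of $\mathsf M$. Hence none of them satisfies an analogue of (6) or (9), although this model belongs to both classes.

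### B. Synchronization on Graphs

Let each vertex $v$ of a finite graph carry an independent spin $X_v$, uniform either on $\{\pm1\}$ or on the complex unit circle. For each edge $uv$ we observe $\sqrt\gamma\,X_u\overline{X_v}$ in Gaussian noise of unit variance per real coordinate. For two vertices $a$ and $b$, put

$$
q_\gamma(a,b)=\mathbb E\,\big|\mathbb E[X_a\overline{X_b}\mid Y_\gamma]\big|^2 .
$$

Let $G_\beta(a,b)$ be the two-point function of the ferromagnetic Ising or XY model on the same graph, with weight $\exp(\beta\sum_{uv}\mathrm{Re}\,\sigma_u\overline{\sigma_v})$. Let $\mathbb P_p$ denote bond percolation with parameter $p$.

**Corollary 2.** *On every finite graph,*

$$
G_{\gamma/4}(a,b)\le q_\gamma(a,b)\le G_\gamma(a,b). \tag{10}
$$

*For $\pm1$ spins, moreover,*

$$
\mathbb P_{\tanh(\gamma/4)}(a\leftrightarrow b)\le q_\gamma(a,b)\le\mathbb P_{\tanh\gamma}(a\leftrightarrow b). \tag{11}
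$$

*Proof:* See Appendix H. ∎

The upper bound in (11) follows from the information-percolation bound of Abbe and Boix-Adserà [18]; see also [19]. The lower bound shows that their method is tight to within a factor of 4 in SNR on every graph.

Positive results for synchronization have relied on the structure of the graph, as for grids in [20]. Garban and Spencer [21] deduced order in the clean XY model from order on the Nishimori line. For Gaussian observations, the first inequality in (10) gives the reverse implication.

## VI. Conclusion

We have given a pairwise Bayesian lower bound that holds for arbitrary priors in Gaussian noise, and we have shown that it is also an upper bound after a constant change of SNR. This covers every target in shift-invariant models, and the signal under every prior. In both classes, pairwise distances suffice to locate the threshold within a constant factor, although the Ziv-Zakai family cannot do so.

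Two problems remain open. First, since the MMSE is nonincreasing in the SNR, $\sup_{\gamma'\ge\gamma}\mathsf{SB}_f(\gamma')$ is also a lower bound. We do not know whether this valley-filled version is tight up to constants for all models and targets. Second, our proofs use Gaussian noise, and we do not know the right analogue for general channels.

## Appendix A: Proof of Lemma 1

We have the identity

$$
\gamma\|s-s'\|^2+\|v-\sqrt\gamma(s+s')\|^2=\|v\|^2-2\sqrt\gamma\,v^{\mathsf T}(s+s')+2\gamma\|s\|^2+2\gamma\|s'\|^2,
$$

in which the terms $s^{\mathsf T}s'$ have cancelled. By (3), the density of $(X,X',V_\gamma)$ with respect to $P_X\otimes P_X\otimes\mathrm{Leb}$ is therefore

$$
(2\pi)^{-n/2}e^{-\|v\|^2/2}\,w(x,v)\,w(x',v),\qquad w(x,v)=a(x)\,e^{\sqrt\gamma\,v^{\mathsf T}s(x)-\gamma\|s(x)\|^2}.
$$

This proves the first claim. The operator $K$ is self-adjoint because $\pi_\gamma$ is symmetric. For scalar $\psi\in L^2(P_X)$,

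$$
\langle\psi,K\psi\rangle=\mathbb E[\psi(X)\psi(X')]=\mathbb E\big[\mathbb E[\psi(X)\mid V_\gamma]^2\big]\in[0,\|\psi\|^2]. \tag{12}
$$

This gives $0\le K\le\mathrm{Id}$. Applying (12) to each coordinate of $f$ gives (4).

## Appendix B: Proof of Theorem 1 and Corollary 1

Write $V=V_\gamma$.

*Comparison of the observations.* Given $V$, use independent randomness to draw $X''$ from the conditional law of $X'$ given $V$. By Lemma 1, $(X,X'',V)$ has the law of $(X,X',V)$. Hence $(X,V-\sqrt\gamma\,s(X''))$ has the law of $(X,\sqrt\gamma S+N)$. This proves $V\succeq Y_\gamma$.

*General losses.* Apply any estimator to the simulated observation, and call the result $\hat X$. It is generated from $V$ and independent randomness, so $(X,\hat X)$ and $(X',\hat X)$ have the same law. At least one of $\rho(X,\hat X)$ and $\rho(X',\hat X)$ is at least $\rho(X,X')/2$. Therefore

$$
2\,\mathbb E\,\ell(\rho(X,\hat X))\ge\mathbb E\,\ell(\rho(X,X')/2).
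$$

*The refined bound.* It suffices to treat scalar $f$. Let $g(y)=\mathbb E[f(X)\mid Y_\gamma=y]$, and put

$$
Y=\sqrt\gamma S+N=V-\sqrt\gamma S',\qquad Y'=\sqrt\gamma S'+N=V-\sqrt\gamma S .
$$

Let $F(x)=\mathbb E\,g(\sqrt\gamma s(x)+N)$ and $\nu=\mathbb E(g(Y)-F(X))^2$. Then

$$
\mathrm{mmse}_f(\gamma)=\|f-F\|^2+\nu .
$$

Given $V$, the variable $Y$ is a function of $X'$, and $Y'$ is the same function of $X$. Let $H=\mathbb E[g(Y)\mid V]$. Lemma 1 and (12) give, for every $\psi\in L^2(P_X)$,

$$
2\langle\psi,F\rangle=2\,\mathbb E[\psi(X)g(Y)]=2\,\mathbb E\big[\mathbb E[\psi(X)\mid V]\,H\big]\le\langle\psi,K\psi\rangle+\mathbb EH^2 .
$$

By Lemma 1 again, and because $N$ is independent of $(X,X')$,

$$
\mathbb EH^2=\mathbb E[g(Y)g(Y')]=\langle F,KF\rangle+\mathbb E\big[(g(Y)-F(X))(g(Y')-F(X'))\big].
$$

The last expectation is at most $\nu$ by the Cauchy-Schwarz inequality. Combining the three displays,

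$$
\mathrm{mmse}_f(\gamma)\ge\|f-F\|^2+2\langle\psi,F\rangle-\langle\psi,K\psi\rangle-\langle F,KF\rangle .
$$

Let $T=\mathrm{Id}+K-K^2\ge\mathrm{Id}$, and choose $\psi=T^{-1}f$. Then $f-\psi=(\mathrm{Id}-K)K\psi$, and completing the square turns the right side into

$$
\|f\|^2-\langle\psi,KT\psi\rangle+\big\langle F-K\psi,(\mathrm{Id}-K)(F-K\psi)\big\rangle .
$$

The last term is nonnegative. The first two terms equal $\langle f,(T-K)T^{-1}f\rangle=\overline{\mathsf{SB}}_f(\gamma)$. This proves Theorem 1.

*Proof of Corollary 1.* For $t>0$, let $A_t=\{x:z(x)\le t\}$. Let $\lambda_t$ be the restriction of $k_\gamma\cdot(P_X\otimes P_X)$ to $A_t\times A_t$, and let $\mu_t$ be its marginal. Then $\mu_t\le z\,1_{A_t}P_X\le P_X$.

If $\mu_t\ne0$, the normalization of $\lambda_t$ has the form (3) with respect to the normalization of $\mu_t$. It is therefore the Schrödinger coupling of that prior. Let $\varepsilon(x)$ be the mean squared error of any estimator given $X=x$. Theorem 1 yields

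$$
\int\varepsilon\,\mathrm d\mu_t\ge\frac12\int\|f(x)-f(x')\|^2\,\mathrm d\lambda_t .
$$

Integrate this inequality against $t^{-2}\mathrm dt$. On the left, $\int_{z(x)}^\infty z(x)\,t^{-2}\mathrm dt=1$, so the result is at most $\int\varepsilon\,\mathrm dP_X$. On the right, the integration produces the factor $1/\max\{z(x),z(x')\}$.

## Appendix C: Proof of Proposition 1

1) The product of the component couplings has the form (3), so it equals $\pi_\gamma$. On functions of $x_i$ alone, $K$ acts as the operator of the $i$th component. Both bounds are sums over the coordinates of $f$.

2) Using the independent coupling in (2) gives $I(X;X')\le\gamma\,\mathbb E\|S-\mathbb ES\|^2$ under $\pi_\gamma$. By Pinsker's inequality, $\pi_\gamma\to P_X\otimes P_X$ in total variation. This proves the claim for bounded $f$. The general case follows by $L^2$ approximation, since $\|K\|\le1$.

3) By translation, rotation and part 1, we may take $X\sim\mathcal N(0,\sigma^2)$ with $\sigma>0$. Let $\kappa\in(0,1)$ solve $\kappa/(1-\kappa^2)=\gamma\sigma^2$. The Gaussian coupling with correlation $\kappa$ has cross term $e^{\gamma xx'}$ in its density, so it has the form (3). Thus $Kf=\kappa f$, and

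$$
\overline{\mathsf{SB}}_f(\gamma)=\frac{\sigma^2(1-\kappa^2)}{1+\kappa-\kappa^2}=\frac{\sigma^2}{1+\gamma\sigma^2}=\mathrm{mmse}_f(\gamma).
$$

## Appendix D: Proof of Theorem 2

*Step 1: the coupling.* Let $U$ be independent of $X$, with Haar density proportional to $e^{-\gamma d(u)^2/2}$, and put $X'=UX$. Then $X'$ is Haar distributed. Right invariance gives $d(x'x^{-1})=\|s(x')-s(x)\|$, so the density of $(X,X')$ is proportional to $k_\gamma$. Hence $(X,X')\sim\pi_\gamma$, which proves (7).

*Step 2: shifts act linearly on the signals.* Let $\tilde s=s-\mathbb ES$ and $\Delta(x,x')=\|s(x)-s(x')\|^2$. With $X_1,X_2$ independent and Haar distributed,

$$
2\,\tilde s(x)^{\mathsf T}\tilde s(x')=\mathbb E\Delta(x,X_1)+\mathbb E\Delta(x',X_1)-\Delta(x,x')-\mathbb E\Delta(X_1,X_2).
$$

The right side is unchanged when $(x,x')$ is replaced by $(ux,ux')$. Hence $\tilde s(x)\mapsto\tilde s(ux)$ extends to a linear isometry of the span of the centered signals.

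Extend this isometry by the identity on the orthogonal complement. We obtain an orthogonal matrix $O_u$ with $\tilde s(ux)=O_u\tilde s(x)$ for all $x$. It is measurable in $u$, since it is determined by its values on a basis $\tilde s(x_1),\dots,\tilde s(x_r)$ of the span.

*Step 3: simulation.* An observer of $Y_{4\gamma}$ draws $U$ and a standard Gaussian vector $N'$, independently of each other and of $(X,N)$. The matrix $B=(\mathrm{Id}+O_U)/2$ has operator norm at most 1. The observer forms

$$
\tilde V=B\big(Y_{4\gamma}-2\sqrt\gamma\,\mathbb ES\big)+2\sqrt\gamma\,\mathbb ES+(\mathrm{Id}-BB^{\mathsf T})^{1/2}N' .
$$

Since $2B\tilde s(X)=\tilde s(X)+\tilde s(UX)$,

$$
\tilde V=\sqrt\gamma\,\big(s(X)+s(UX)\big)+BN+(\mathrm{Id}-BB^{\mathsf T})^{1/2}N' .
$$

Given $(X,U)$, the last two terms sum to a standard Gaussian vector. By Step 1, $(X,\tilde V)$ has the law of $(X,V_\gamma)$. Thus $Y_{4\gamma}\succeq V_\gamma$.

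*Step 4: conclusion.* Step 3 and (4) give $\mathrm{mmse}_f(4\gamma)\le\mathsf{SB}_f(\gamma)$, and Theorem 1 gives the other side of (6). For general losses, let $\hat X$ be a posterior sample given $\tilde V$. By Lemma 1, $(X,\hat X)\sim\pi_\gamma$. Replacing $\gamma$ by $\gamma/4$ completes the proof.

## Appendix E: Proof of Theorem 3

The lower bound is Theorem 1. Let $\mathcal I(t)=I(X;Y_t)$, which is finite because $\mathbb E\|S\|^2<\infty$.

*Step 1: $\Phi(t/4)\le\mathcal I(t)$.* In this step only, let $X'$ be a conditionally independent copy of $X$ given $Y=Y_t$. Since $X-Y-X'$ is a Markov chain,

$$
\mathcal I(t)=I(X;X')+I(X;Y\mid X').
$$

Given $X'$, the law of $Y$ is $\mathcal N(\sqrt t\,S',\mathrm{Id})$. The Donsker-Varadhan inequality with linear test functions shows that any law $P$ with mean $m_1$ satisfies

$$
D\big(P\,\|\,\mathcal N(m_0,\mathrm{Id})\big)\ge\tfrac12\|m_1-m_0\|^2 .
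$$

With $M=\mathbb E[Y\mid X,X']$, it follows that $I(X;Y\mid X')\ge\frac12\mathbb E\|M-\sqrt t\,S'\|^2$. The law of $(X,X',Y)$ is symmetric in its first two entries, so

$$
I(X;Y\mid X')\ge\tfrac14\,\mathbb E\big[\|M-\sqrt t\,S\|^2+\|M-\sqrt t\,S'\|^2\big]\ge\tfrac t8\,\mathbb E\|S-S'\|^2 .
$$

The pair $(X,X')$ is admissible in (2). This proves the claim.

*Step 2: an increment of $\mathcal I$.* Let $\gamma_0=\gamma/c$ and $(X,X')\sim\pi_{\gamma_0}$, with the noise in $Y_\gamma$ independent of the pair. Using $\mathcal N(\sqrt\gamma S',\mathrm{Id})$ as a reference law for $Y_\gamma$ given $X'$,

$$
I(X;Y_\gamma\mid X')\le\tfrac\gamma2\,\mathbb E\|S-S'\|^2=\gamma\,\mathsf{SB}_s(\gamma_0).
$$

By (2) and Step 1,

$$
I(X;X')=\Phi(\gamma_0)-\gamma_0\,\mathsf{SB}_s(\gamma_0)\le\mathcal I(4\gamma_0)-\gamma_0\,\mathsf{SB}_s(\gamma_0).
$$

Since $\mathcal I(\gamma)\le I(X;X')+I(X;Y_\gamma\mid X')$, we obtain

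$$
\mathcal I(\gamma)-\mathcal I(4\gamma_0)\le(\gamma-\gamma_0)\,\mathsf{SB}_s(\gamma_0). \tag{13}
$$

*Step 3: conclusion.* The I-MMSE relation [10] states that $\mathcal I'(t)=\mathrm{mmse}_s(t)/2$ for inputs with finite second moment. The MMSE is nonincreasing in $t$. Hence the left side of (13) is at least $(\gamma-4\gamma_0)\,\mathrm{mmse}_s(\gamma)/2$, and (9) follows.

## Appendix F: Proof of Proposition 2

For a $\{\pm1\}$-valued target, the MMSE is at least twice the minimum error probability, because $4p(1-p)\ge2\min\{p,1-p\}$.

1) Here $\mathsf{SB}_f(\gamma)=1-\tanh\gamma$. Thus $\overline{\mathsf{SB}}_f(\gamma/c)\le4e^{-2\gamma/c}$, while $\mathrm{mmse}_f(\gamma)\ge2Q(\sqrt\gamma)=e^{-\gamma/2+o(\gamma)}$. This gives the first claim. For the second, the best linear estimator gives, for $\gamma<(c-1)/c$,

$$
\mathrm{mmse}_f(c\gamma)\le\frac1{1+c\gamma}<1-\gamma\le\mathsf{SB}_f(\gamma).
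$$

2) Let $\delta>0$, $t=\delta^{-2}$, $\tau=t+\delta$ and $L=\lceil e^{t\tau}\rceil$. Let $X=(b,i,j)$ be uniform on $\{\pm1\}\times\{1,\dots,L\}^2$, with target $f(X)=b$. With $e_i$ the standard basis vectors of $\mathbb R^L$, set

$$
s(+1,i,j)=(t\,e_i,\ \tau\,e_j),\qquad s(-1,i,j)=(\tau\,e_i,\ t\,e_j).
$$

Even when $(i,j)$ is known, the two possible signals are at distance $\sqrt2\,\delta$. Hence $\mathrm{mmse}_f(\gamma)\ge2Q(\delta\sqrt{\gamma/2})\to1$ as $\delta\to0$.

All signals have the same norm, and $\mathbb E\,k_1(x,X)$ does not depend on $x$. So the function $a$ in (3) is constant, and $\pi_1$ has weights proportional to $e^{s(x)^{\mathsf T}s(x')}$. Put $h(\alpha)=1+(e^\alpha-1)/L$. Averaging over the indices gives

$$
\frac{\pi_1(b\ne b')}{\pi_1(b=b')}=\frac{h(t\tau)^2}{h(t^2)\,h(\tau^2)} .
$$

We have $h(t\tau)\le2$, $h(t^2)\ge1$ and $h(\tau^2)\ge e^{\tau^2}/L\ge e^{t\delta}/2$. Therefore

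$$
\overline{\mathsf{SB}}_f(1)\le2\,\mathsf{SB}_f(1)=4\,\pi_1(b\ne b')\le32\,e^{-1/\delta}\to0 .
$$

## Appendix G: Proof of Proposition 3

The model is shift-invariant on $\mathbb Z_n$, and distinct signals are at squared distance 2. Formula (7) gives the stated value of $\mathsf{SB}_f$.

Fix $i$, $t$ and the vectors $u_k$. For a given $x$, the points $x+u_k$ have distinct $i$th coordinates. On the support of $X$ this coordinate equals 0 or 1, so at most two hypotheses have positive prior probability.

The error probability is therefore zero unless there are indices $k<l$ with $(l-k)t=1$ and $x+u_l=e_i$. This requires $t\le1$. Since $l$ determines $x$, at most $\mathsf M-1$ values of $x$ contribute. Each contributes at most

$$
\frac2n\,Q\big(\sqrt{\gamma/2}\big)\le\frac{e^{-\gamma/4}}n .
$$

Thus $\mathsf h_{\mathsf M}(t,i)/(\mathsf M-1)$ is at most $e^{-\gamma/4}/n$ for $t\le1$ and vanishes for $t>1$. Summing over $i$ gives $\overline{\mathsf{ZZ}}\le e^{-\gamma/4}/4$ and $\mathsf{ZZ}_{\rm sp}\le e^{-\gamma/4}/2$.

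## Appendix H: Proof of Corollary 2

The model is shift-invariant on the abelian group of spin configurations, with

$$
d(\sigma)^2=\sum_{uv}\big(2-2\,\mathrm{Re}\,\sigma_u\overline{\sigma_v}\big).
$$

The variable $U$ of Appendix D is therefore distributed as the ferromagnet at inverse temperature $\gamma$. For $f(x)=x_a\overline{x_b}$, we have $\mathrm{mmse}_f(\gamma)=1-q_\gamma(a,b)$ and $\mathsf{SB}_f(\gamma)=1-G_\gamma(a,b)$. So (10) follows from (6).

For $\pm1$ spins, $G_\beta(a,b)$ is the probability that $a$ and $b$ are connected in the random-cluster model with edge parameter $p=1-e^{-2\beta}$ and cluster weight 2. That model stochastically dominates bond percolation with parameter $p/(2-p)=\tanh\beta$ [22, Thms. 1.16 and 3.21]. This gives the lower bound in (11).

The main theorem of [18] states that $q_\gamma(a,b)\le\mathbb P_\eta(a\leftrightarrow b)$, where $\eta$ is the value of $q_\gamma$ on a single edge. Applying (10) to a single edge gives $\eta\le\tanh\gamma$. This gives the upper bound in (11).

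## References

[1] M. Jeong, A. Dytso, and M. Cardone, "A comprehensive study on Ziv-Zakai lower bounds on the MMSE," *IEEE Trans. Inf. Theory*, 2025; arXiv:2404.04366.

[2] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I*. Wiley, 1968.

[3] E. Weinstein and A. J. Weiss, "A general class of lower bounds in parameter estimation," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[4] T. J. Goblick, "Theoretical limitations on the transmission of data from analog sources," *IEEE Trans. Inf. Theory*, vol. 11, 1965.

[5] J. Ziv and M. Zakai, "Some lower bounds on signal parameter estimation," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[6] K. L. Bell, Y. Steinberg, Y. Ephraim, and H. L. Van Trees, "Extended Ziv-Zakai lower bound for vector parameter estimation," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[7] A. Mallat, S. Gezici, D. Dardari, and L. Vandendorpe, "Statistics of the MLE and approximate upper and lower bounds, Part 2: Threshold computation and optimal signal design," arXiv:1405.4647.

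[8] D. Haussler and M. Opper, "Mutual information, metric entropy and cumulative relative entropy risk," *Ann. Statist.*, vol. 25, 1997.

[9] A. Kolchinsky and B. D. Tracey, "Estimating mixture entropy with pairwise distances," *Entropy*, vol. 19, 2017.

[10] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[11] I. Zadik, "A Bayesian proof and interpretation of Talagrand's majorizing measure theorem," arXiv:2605.30321.

[12] K. Tsirkas, L. Wang, and I. Zadik, "The monotonicity of the Franz-Parisi potential is equivalent with low-degree MMSE lower bounds," arXiv:2603.20070.

[13] I. Csiszár, "I-divergence geometry of probability distributions and minimization problems," *Ann. Probab.*, vol. 3, 1975.

[14] M. Nutz, *Introduction to Entropic Optimal Transport*, lecture notes, Columbia University, 2022.

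[15] C. Léonard, "A survey of the Schrödinger problem and some of its connections with optimal transport," *Discrete Contin. Dyn. Syst.*, vol. 34, 2014.

[16] J. Zou, J. Chen, A. Özgür, and J. Wang, "A self-coupling Gaussian extremal inequality for information-constrained optimal transport with applications to rate-distortion-perception," arXiv:2610.25041.

[17] H. Nishimori, "Internal energy, specific heat and correlation function of the bond-random Ising model," *Prog. Theor. Phys.*, vol. 66, 1981.

[18] E. Abbe and E. Boix-Adserà, "An information-percolation bound for spin synchronization on general graphs," *Ann. Appl. Probab.*, vol. 30, 2020.

[19] Y. Polyanskiy and Y. Wu, "Application of the information-percolation method to reconstruction problems on graphs," *Math. Stat. Learn.*, vol. 2, 2020.

[20] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, "Group synchronization on grids," *Math. Stat. Learn.*, vol. 1, 2018.

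[21] C. Garban and T. Spencer, "Continuous symmetry breaking along the Nishimori line," *J. Math. Phys.*, vol. 63, 2022.

[22] G. Grimmett, *The Random-Cluster Model*. Springer, 2006.
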